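\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{thm}{\textbf{Theorem}}
\newtheorem{prop}{\textbf{Proposition}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{definition}{\textbf{Definition}}
\newtheorem{example}{\textbf{Example}}
\newtheorem{remark}{\textbf{Remark}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\utau}{\underline{\tau}}
\newcommand{\uR}{\underline{R}}
\newcommand{\Creg}{\mathbb{C}(\underline{\tau})}

\begin{document}

\title{A short proof of the coset code rate regions for the $3$-user
interference channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the rate regions that Padakandla, Sahebi and Pradhan proved
achievable for the three user discrete memoryless interference channel
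($3$-IC) using partitioned coset codes. We show that these regions are
attained by treating interference as noise over a multi-letter extension of
the channel, once the syndromes of the auxiliary sequences are included in the
time sharing variable. Given the syndromes the users remain independent, so
Shannon's point-to-point argument applies. The resulting rates are evaluated
by the chain rule and one application of Jensen's inequality. The proof has no
message splitting, covering lemma, Markov lemma, joint decoding or
Fourier--Motzkin elimination. It yields all four of their coset code regions,
over fields and over Abelian groups, with some constraints removed.
\end{abstract}

\section{Introduction}
In an interference channel (IC), several transmitters use one medium to reach
their respective receivers, and each receiver must recover its message in the
presence of the other signals. The classical way to manage this interference,
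due to Carleial \cite{Car} and to Han and Kobayashi \cite{HK}, is to split the
messages and let every receiver decode a part of the unwanted ones. With three
or more users one can also align the unwanted signals \cite{CJ,BPT}, so that a
receiver need only recover their sum.

Padakandla, Sahebi and Pradhan \cite{PSP} extended alignment to arbitrary
discrete memoryless ICs with three users ($3$-IC) through partitioned coset
codes (PCC). Their basic coding theorem \cite[Theorem 2]{PSP} aligns
interference at one receiver. They extend it to all receivers (Theorem 3), to
a combination with unstructured codes (Theorem 4) and to Abelian groups
(Theorem 5). The proof of the basic theorem occupies five appendices
\cite[Appendices B--F]{PSP}, and those of the extensions are omitted or
sketched.

There are three reasons for this length. Firstly, the words of a random coset
code are uniform, so an encoder has to search a bin for a word of the desired
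type, and a second moment bound must show that it succeeds. Secondly, the
users search correlated codebooks, so joint typicality of their choices needs
its own Markov lemma. Thirdly, the competing codewords depend on the outcome
of the search, which complicates every decoding error event.

Later work has eased these steps. Lim, Feng, Pastore, Nazer and Gastpar
\cite{Lim} prove general Markov and packing lemmas for nested linear codes.
Gouiaa and Padakandla \cite{GP}, who treat the classical-quantum $3$-IC, use a
likelihood encoder to separate the analysis of binning from that of decoding.
Both retain the selection of a word from a bin and the joint decoding of
several codewords.

Can these steps be avoided altogether? This article shows that they can. We
draw a block of $n$ independent and identically distributed (iid) letters for
each user, compute the syndromes of the auxiliary sequences under one random
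matrix, and declare the matrix and the syndromes to be part of the time
sharing variable. Conditioning on a separate function of each user's block
keeps the users independent. Ordinary independent codebooks, with one block as
a letter, can therefore be used, and each receiver decodes only its own
message. What remains is to bound three mutual informations. These are
computed under the iid law itself, which no encoder has distorted.

The ingredients have a long history. Ahlswede \cite{Ahl} showed that treating
interference as noise over long blocks exhausts the capacity region of an IC,
and Nair, Xia and Yazdanpanah \cite{NXY} used two-letter inputs to improve on
the Han--Kobayashi region. That syndromes can be added is the idea of
K\"orner and Marton \cite{KM}. Parity checks also appear as multi-letter
auxiliary variables for their source coding problem in \cite{TW}. Our Lemma
\ref{lem:syn} is an entropy form of the Slepian--Wolf theorem \cite{SW}, akin
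to the binning computations of Mat\'u\v{s} \cite{Mat}, and we prove it with
the Jensen step of Yassaee, Aref and Gohari \cite{YAG2}.

Closest to our approach are the output statistics of random binning
\cite{YAG1} and the codes of Muramatsu and Miyake \cite{MM}, with which
Muramatsu \cite{Mur} attains the Han--Kobayashi region without rate splitting.
The idea of drawing the input from an iid law conditioned on publicly known
hash values comes from this line of work. There the message is a further hash
value, and a second estimate is needed to show that the hash values are nearly
uniform. Here the syndromes keep whatever law they have, and the messages are
carried by an outer point-to-point code. Our contribution is this combination,
and the observation that it delivers the regions of \cite{PSP} in a few lines.
We are concerned with the regions only, and make no claim about the PCC
ensemble or about error exponents.

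Section \ref{sec:prelim} fixes notation. Section \ref{sec:fields} presents the
regions over finite fields in three steps, and Section \ref{sec:groups} the
region over Abelian groups. Appendix \ref{app:main} contains the entire proof
of the basic theorem, from first principles. Appendices
\ref{app:layers}--\ref{app:groups} prove the three extensions.

\section{Preliminaries: notation and definitions}
\label{sec:prelim}

\subsection{Notation}
All random variables take finitely many values, and logarithms are to base
$2$. We write $[m]=\{1,\dots,m\}$ and $|a|^{+}=\max\{a,0\}$. An underlined
symbol stands for a triple, as in $\uR=(R_1,R_2,R_3)$. The field with $\theta$
elements is $\F_\theta$, and $\oplus$ is addition in the field or group at
hand. A set $B$ in a subscript denotes a tuple when attached to random
variables, $V_B=(V_b:b\in B)$, and a sum when attached to numbers,
$\sigma_B=\sum_{b\in B}\sigma_b$. Constants in $O(\cdot)$ may depend on
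everything except $n$.

A \emph{random check matrix of rate $\sigma\ge0$} is a uniformly distributed
$\ell\times n$ matrix $A$ over $\F_\theta$ with
$\ell=\lceil n\sigma/\log\theta\rceil$, independent of all sequences to which
it is applied. We call $Av$ the \emph{syndrome} of $v\in\F_\theta^n$. It takes
at most $\theta\,2^{n\sigma}$ values, and
\begin{equation}
\label{eq:collision}
P(Av'=Av)=\theta^{-\ell}\le 2^{-n\sigma}\qquad\text{for } v'\ne v .
\end{equation}

\subsection{Definitions: $3$-IC, capacity region, test channels}
A $3$-IC is a memoryless channel $W(\underline{y}|\underline{x})$ with finite
alphabets $\mathcal{X}_j,\mathcal{Y}_j$ and cost functions
$\kappa_j:\mathcal{X}_j\to[0,\infty)$, $j\in[3]$. The cost of a word is the
mean of $\kappa_j$ over its symbols. A code of length $n$ has message sets
$\mathcal{M}_j$, encoders $\mathcal{M}_j\to\mathcal{X}_j^n$ and decoders
$\mathcal{Y}_j^n\to\mathcal{M}_j$. The messages are independent and uniform.

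\begin{definition}
The capacity region $\Creg$ consists of the $\uR\in[0,\infty)^3$ such that,
for every $\eta>0$ and all large $n$, some code of length $n$ has error
probability at most $\eta$ and, for each $j$, rate
$\frac1n\log|\mathcal{M}_j|\ge R_j-\eta$ and average cost at most
$\tau_j+\eta$.
\end{definition}

\begin{definition}
Let $\tX_j$ denote the input $X_j$ together with the auxiliary random
variables of user $j$. A \emph{test channel} is a probability mass function
(pmf) $p_Q\,p_{\tX_1|Q}\,p_{\tX_2|Q}\,p_{\tX_3|Q}\,W$ of
$(Q,\tX_1,\tX_2,\tX_3,\underline{Y})$ with $\E\kappa_j(X_j)\le\tau_j$ for
$j\in[3]$.
\end{definition}

The set $\Creg$ is closed, is convex by concatenation of codes, and contains
every non-negative triple dominated by one of its points. Each region below is
the closed convex hull of a union over test channels. It therefore suffices to
treat one test channel at a time.

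\section{Achievable rate regions using syndromes over finite fields}
\label{sec:fields}

\subsection{Step I: Aligning interference at one receiver}

\begin{definition}
\label{def:main}
Consider test channels with $\tX_1=X_1$ and $\tX_j=(U_j,X_j)$ for $j=2,3$,
where $U_2,U_3$ lie in a common finite field $\F_\theta$. Put
$Z=U_2\oplus U_3$. Let $\alpha_f^{3\text{-}1}(\utau)$ be the closed convex
hull of the $\uR\in[0,\infty)^3$ that satisfy, for some such test channel and
for $j=2,3$,
\begin{align}
R_1&<I(X_1;Z,Y_1|Q)+\min\{0,\;H(U_j|Q)-H(Z|Y_1,Q)\},\label{eq:r1}\\
R_j&<I(U_j,X_j;Y_j|Q),\label{eq:rj}\\
R_1+R_j&<I(X_1;Z,Y_1|Q)+I(X_j;Y_j|U_j,Q)+H(U_j|Q)-H(Z|Y_1,Q).\label{eq:sum}
\end{align}
\end{definition}

\begin{thm}[{\cite[Theorem 2]{PSP}}]
\label{thm:main}
Every $3$-IC satisfies $\alpha_f^{3\text{-}1}(\utau)\subseteq\Creg$. This
remains true if the term $\min\{\cdot\}$ is deleted from \eqref{eq:r1}.
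\end{thm}

The proof is in Appendix \ref{app:main}, and we describe its outcome here. For
$j=2,3$ abbreviate
\begin{equation}
\label{eq:abbr}
I_1=I(X_1;Z,Y_1|Q),\quad h_1=H(Z|Y_1,Q),\quad
I_j=I(U_j,X_j;Y_j|Q),\quad h_j=H(U_j|Y_j,Q).
\end{equation}
The scheme has one parameter, the rate $\sigma$ of a check matrix $A$, and its
time sharing variable is $(Q^n,A,AU_2^n,AU_3^n)$. Receiver $1$ then knows
$AZ^n$, which lowers its uncertainty about $Z^n$ from $h_1$ to
$|h_1-\sigma|^+$ per symbol. User $j$ gives up at most $\sigma$ bits of input
entropy per symbol. The first $h_j$ of these cost nothing, because they lower
the uncertainty of receiver $j$ by the same amount. The three users thus
obtain the rates
\begin{equation}
\label{eq:rates}
I_1-|h_1-\sigma|^+,\qquad I_2-|\sigma-h_2|^+,\qquad I_3-|\sigma-h_3|^+ ,
\end{equation}
and varying $\sigma$ covers \eqref{eq:r1}--\eqref{eq:sum}.

\begin{example}
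In \cite[Example 1]{PSP}, $Y_1=X_1\oplus X_2\oplus X_3\oplus N_1$ and
$Y_j=X_j\oplus N_j$ for $j=2,3$, with independent binary noises. Take
$U_j=X_j$ uniform and $Q$ constant. Then $h_1=H(X_1\oplus N_1)$ and
$h_j=H(N_j)$. If $h_1\le\min\{h_2,h_3\}$, the choice $\sigma=h_1$ in
\eqref{eq:rates} gives every user its interference free rate.
\end{example}

\subsection{Step II: Aligning interference at every receiver}
In the next definition $i,j,k$ are distinct elements of $[3]$.

\begin{definition}
\label{def:general}
Consider test channels with $\tX_j=(U_{ji},U_{jk},X_j)$, where $U_{ij}$ and
$U_{kj}$ lie in $\F_{\theta_j}$. Put $Z_j=U_{ij}\oplus U_{kj}$. Let
$S_{ij},T_{ij},K_j,L_j$ be non-negative, and write
$\bar S_{ij}=\log\theta_j-S_{ij}$. Suppose that for all $j$, all
$D\subseteq\{ji,jk\}$ and all $l\in\{i,k\}$,
\begin{align}
\bar S_D+T_D-K_j&<H(U_D,X_j|Q)-H(X_j|Q),\label{eq:g1}\\
\bar S_D+T_D&<H(U_D|Q)\qquad(D\ne\emptyset),\label{eq:g2}\\
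\bar S_D&>H(U_D|U_{D^c},Z_j,X_j,Y_j,Q)\qquad(D\ne\emptyset),\label{eq:g3}\\
\bar S_D+\bar S_{lj}&>H(U_D,Z_j|U_{D^c},X_j,Y_j,Q),\label{eq:g4}\\
K_j+L_j&<\bar S_D+H(X_j|Q)-H(U_D,X_j|U_{D^c},Z_j,Y_j,Q),\label{eq:g5}\\
K_j+L_j&<\bar S_D+\bar S_{lj}+H(X_j|Q)-H(U_D,X_j,Z_j|U_{D^c},Y_j,Q).
\label{eq:g6}
\end{align}
Let $\alpha_f(\utau)$ be the closed convex hull of all triples
$R_j=T_{ji}+T_{jk}+L_j$ so obtained.
\end{definition}

\begin{thm}[{\cite[Theorem 3]{PSP}}]
\label{thm:general}
Every $3$-IC satisfies $\alpha_f(\utau)\subseteq\Creg$. This remains true
without \eqref{eq:g2}--\eqref{eq:g4}.
\end{thm}

\begin{remark}
Definition \ref{def:general} repairs two misprints in the arXiv text of
\cite{PSP}. There $D=\emptyset$ is allowed in \eqref{eq:g2} and \eqref{eq:g3},
which would make the region empty. Also, $H(X_j)$ is printed for $H(X_j|Q)$ in
\eqref{eq:g5} and \eqref{eq:g6}, although the codewords are drawn
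conditionally on $Q$. The conditioning is necessary.\footnote{Let
$X_j=(X_j',X_j'')$ be two bits and $Y_j=X_i'\oplus X_k'$, so that no positive
rate is achievable. Take $Q,X_1',X_2',X_3'$ independent and uniform, $X_j''=Q$
and $U_{ji}=U_{jk}=X_j'$. With $H(X_j)=2$ in place of $H(X_j|Q)=1$, the values
$\bar S_{ij}=0.1$, $T_{ij}=0$, $K_j=0.3$, $L_j=0.5$ would meet every bound.}
\end{remark}

To prove Theorem \ref{thm:general} we use several check matrices, one for each
\emph{layer} $b\in[m]$. Every layer has its own finite field. User $j$
transmits in a set $\mathcal{P}_j$ of layers and has an auxiliary variable
$U_{jb}$ in the field of each $b\in\mathcal{P}_j$, so that
$\tX_j=(U_{j\mathcal{P}_j},X_j)$. Receiver $j$ uses a set
$\mathcal{L}_j\supseteq\mathcal{P}_j$ of layers. For
$b\in\mathcal{L}_j\setminus\mathcal{P}_j$, we let $U_{jb}$ denote the sum of
the variables of the users that transmit in layer $b$.

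\begin{prop}
\label{prop:layers}
Fix a test channel of this form and real numbers $\sigma_1,\dots,\sigma_m$. A
triple $\uR\in[0,\infty)^3$ lies in $\Creg$ if, for all $j\in[3]$ and
$B\subseteq\mathcal{L}_j$, with $B^c=\mathcal{L}_j\setminus B$,
\begin{equation}
\label{eq:layers}
R_j\le H(\tX_j|Q)-\sigma_{\mathcal{P}_j}+\sigma_B
-H(X_j,U_{jB}\,|\,U_{jB^c},Y_j,Q).
\end{equation}
\end{prop}

Appendix \ref{app:layers} proves the proposition and obtains Theorem
\ref{thm:general} from it with one layer per receiver.

\subsection{Step III: Including unstructured codes}
A layer in which only one user transmits plays the role of a Han--Kobayashi
common message. Proposition \ref{prop:layers} therefore also covers the
combined region of \cite{PSP}.

\begin{definition}
\label{def:uf}
Consider test channels with $\tX_1=X_1$ and $\tX_j=(U_j,V_j,X_j)$ for $j=2,3$,
where $U_2,U_3\in\F_\theta$. Put $Z=U_2\oplus U_3$. Let
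$R_1,S_{j2},T_{j1},T_{j2},L_j$ be non-negative, and write
$\tilde S_j=S_{j2}-\log\theta+H(U_j|V_j,Q)$. Suppose that for $j=2,3$ and all
$D\subseteq\{2,3\}$ we have $T_{j2}<\tilde S_j$ and
\begin{align}
L_j&<I(X_j;Y_j|U_j,V_j,Q),\label{eq:u1}\\
L_j+\tilde S_j&<I(U_j,X_j;Y_j|V_j,Q),\label{eq:u2}\\
L_j+T_{j1}&<I(U_j;V_j|Q)+I(V_j,X_j;Y_j|U_j,Q),\label{eq:u3}\\
L_j+T_{j1}+\tilde S_j&<I(U_j,V_j,X_j;Y_j|Q),\label{eq:u4}\\
R_1+\textstyle\sum_{d\in D}T_{d1}&<I(X_1,V_D;V_{D^c},Z,Y_1|Q),\label{eq:u5}\\
R_1+S_{j2}+\textstyle\sum_{d\in D}T_{d1}
&<\log\theta-H(Z|V_D,Q)+I(X_1,V_D,Z;V_{D^c},Y_1|Q).\label{eq:u6}
\end{align}
Let $\alpha_{uf}^{3\text{-}1}(\utau)$ be the closed convex hull of all triples
so obtained, where $R_j=T_{j1}+T_{j2}+L_j$ for $j=2,3$.
\end{definition}

\begin{thm}[{\cite[Theorem 4]{PSP}}]
\label{thm:uf}
Every $3$-IC satisfies $\alpha_{uf}^{3\text{-}1}(\utau)\subseteq\Creg$.
\end{thm}

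The proof, a substitution into \eqref{eq:layers}, is in Appendix \ref{app:uf}.

\section{Step IV: Achievable rate region using cosets in Abelian groups}
\label{sec:groups}

\subsection{Definitions}
We recall the quantities used in \cite{PSP,SP}. Write a finite Abelian group
as $G=\bigoplus_{(p,r)}\ZZ_{p^r}^{M_{p,r}}$, with $p$ prime and
$M_{p,r}\ge1$, and fix a pmf $w$ on the pairs $(p,r)$ that occur. Let $\Theta$
be the set of vectors $\vartheta$ of the form
\begin{equation}
\label{eq:theta}
\vartheta_{p,r}=\min_{s}\big(|r-s|^++t_{p,s}\big),\qquad
t_{p,s}\in\{0,\dots,s\},
\end{equation}
where $(p,s)$ also runs over the pairs that occur. For $\vartheta\in\Theta$
put
\[
H_\vartheta=\bigoplus_{(p,r)}\big(p^{\vartheta_{p,r}}\ZZ_{p^r}\big)^{M_{p,r}},
\qquad
\omega_\vartheta=\frac{\sum_{(p,r)}\vartheta_{p,r}w_{p,r}\log p}
{\sum_{(p,r)}r\,w_{p,r}\log p}.
\]
For $V$ with values in $G$, let $[V]_\vartheta=V\oplus H_\vartheta$ and
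\[
c(V|Y)=\min_{\vartheta\in\Theta:\,\omega_\vartheta<1}
\frac{\log|H_\vartheta|-H(V|[V]_\vartheta,Y)}{1-\omega_\vartheta}\ \ge0 .
\]
The channel coding group mutual information is
$C_w^G(V;Y|Q)=H(V|Q)-\log|G|+c(V|Y,Q)$.

\subsection{Aligning interference at one receiver over an Abelian group}

\begin{definition}
\label{def:group}
Consider test channels as in Definition \ref{def:main}, but with $U_2,U_3$ in
a finite Abelian group $G$. Let $\bar\alpha_g^{3\text{-}1}(\utau)$ be the
closed convex hull of the $\uR\in[0,\infty)^3$ that satisfy, for some such
test channel, some $w$, and $j=2,3$,
\begin{align}
R_1&<I(X_1;Y_1|Z,Q),\label{eq:a1}\\
R_j&<I(X_j;Y_j|U_j,Q)+C_w^G(U_j;Y_j|Q),\label{eq:a2}\\
R_1+R_j&<I(X_1;Y_1|Z,Q)+C_w^G(Z;Y_1|Q)+H(U_j|Q)-H(Z|Q)+I(X_j;Y_j|U_j,Q).
\label{eq:a3}
\end{align}
\end{definition}

\begin{thm}
\label{thm:group}
Every $3$-IC satisfies $\bar\alpha_g^{3\text{-}1}(\utau)\subseteq\Creg$.
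\end{thm}

The proof is in Appendix \ref{app:groups}. The region of
\cite[Theorem 5]{PSP} has an additional non-positive term on the right of each
of \eqref{eq:a1} and \eqref{eq:a3}, and an additional condition on the test
channel. Theorem \ref{thm:group} therefore implies that result.

\appendices

\section{Proof of Theorem \ref{thm:main}}
\label{app:main}
We use two lemmas. The first is the textbook bound for treating interference
as noise \cite[Chapter 6]{EGK}. We include its proof for completeness.

\begin{lemma}
\label{lem:tin}
Let the blocks $X_1^n,X_2^n,X_3^n$ be mutually independent given a random
variable $\tQ$, with expected costs at most $\utau$, and let $\underline{Y}^n$
be the channel outputs they produce. Then
$\big(\frac1nI(X_j^n;Y_j^n|\tQ):j\in[3]\big)\in\Creg$.
\end{lemma}
\begin{IEEEproof}
Put $\mu_j=I(X_j^n;Y_j^n|\tQ)$, fix $\epsilon>0$, and regard a block as one
letter. Draw $N$ iid copies of $\tQ$. Given these, draw
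$\lceil2^{N(\mu_j-2\epsilon)}\rceil$ words of $N$ letters for each user $j$,
all letters independently from $p_{X_j^n|\tQ}$. Receiver $j$ looks for a
unique word for which the product over the letters of
$p(y_j^n|x_j^n,\tilde q)/p(y_j^n|\tilde q)$ exceeds $2^{N(\mu_j-\epsilon)}$.

The time sharing symbols, transmitted letters and outputs are $N$ iid copies
of $(\tQ,\underline{X}^n,\underline{Y}^n)$. By the law of large numbers, the
transmitted word passes the test with probability tending to $1$, and the
expected excess of its cost over $\tau_j$ tends to $0$. For any other word the
product has mean at most $1$. By Markov's inequality and the union bound, some
other word passes with probability at most $2^{-N\epsilon}$. Hence the sum of
the error probability and the three average excess costs tends to $0$ in
expectation, and so along some sequence of realizations. Pad with fewer than
$n$ symbols to reach the remaining lengths, and let $\epsilon\to0$.
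\end{IEEEproof}

\begin{lemma}
\label{lem:syn}
Let $(V^n,Y^n)$ consist of $n$ iid copies of $(V,Y)$, where $V\in\F_\theta$,
and let $A$ be a random check matrix of rate $\sigma$. Then
\[
H(V^n|Y^n,A,AV^n)\le n\,|H(V|Y)-\sigma|^++O(\sqrt n).
\]
\end{lemma}
\begin{IEEEproof}
We apply Bayes' rule, and then Jensen's inequality to the average over $A$
together with \eqref{eq:collision}:
\begin{align*}
H(V^n|Y^n,A,AV^n)
&=\E\log\frac{\sum_{v}p(v|Y^n)\,1\{Av=AV^n\}}{p(V^n|Y^n)}\\
&\le\E\log\Big(1+\frac{2^{-n\sigma}}{p(V^n|Y^n)}\Big)
\ \le\ 1+\E\,\Big|\log\frac1{p(V^n|Y^n)}-n\sigma\Big|^+ .
\end{align*}
The claim follows because $-\log p(V^n|Y^n)$ has mean $nH(V|Y)$ and variance
$O(n)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Take $n$ iid copies of the test channel and a random check matrix $A$ of rate
$\sigma\ge0$, and set
\[
\tQ=(Q^n,\,A,\,AU_2^n,\,AU_3^n).
\]
Given $\tQ=(q^n,a,s_2,s_3)$, the pmf of the remaining variables is
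proportional to
\[
p(x_1^n|q^n)\prod_{j=2,3}\Big[p(u_j^n,x_j^n|q^n)\,1\{au_j^n=s_j\}\Big]\;
W^n(\underline{y}^n|\underline{x}^n).
\]
So the users are independent given $\tQ$, and Lemma \ref{lem:tin} applies. The
same formula shows that $U_j^n-(X_j^n,\tQ)-Y_j^n$ is a Markov chain. We bound
the three mutual informations in the notation \eqref{eq:abbr}.

\emph{User $1$.} The variable $\tQ$ determines $AZ^n=AU_2^n\oplus AU_3^n$, and
is independent of $X_1^n$ given $Q^n$. The chain rule and Lemma \ref{lem:syn},
applied to $Z$ and $(Y_1,Q)$, give
\begin{align}
I(X_1^n;Y_1^n|\tQ)
&\ge H(X_1^n|\tQ)-H(Z^n|Y_1^n,\tQ)-H(X_1^n|Z^n,Y_1^n,Q^n)\label{eq:chain1}\\
&\ge nH(X_1|Q)-n|h_1-\sigma|^+-nH(X_1|Z,Y_1,Q)-O(\sqrt n)\nonumber\\
&=n\big(I_1-|h_1-\sigma|^+\big)-O(\sqrt n).\nonumber
\end{align}

\emph{Users $j=2,3$.} Given $(Q^n,A)$, the other user's syndrome is
independent of $(U_j^n,X_j^n)$, and $AU_j^n$ has entropy at most
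$n\sigma+\log\theta$. The Markov chain and Lemma \ref{lem:syn}, applied to
$U_j$ and $(Y_j,Q)$, therefore give
\begin{align}
I(X_j^n;Y_j^n|\tQ)&=I(U_j^n,X_j^n;Y_j^n|\tQ)\nonumber\\
&\ge H(U_j^n,X_j^n|\tQ)-H(U_j^n|Y_j^n,\tQ)-H(X_j^n|U_j^n,Y_j^n,Q^n)
\label{eq:chainj}\\
&\ge nH(U_j,X_j|Q)-n\sigma-n|h_j-\sigma|^+-nH(X_j|U_j,Y_j,Q)-O(\sqrt n)
\nonumber\\
&=n\big(I_j-|\sigma-h_j|^+\big)-O(\sqrt n).\nonumber
\end{align}
Letting $n\to\infty$, every non-negative triple dominated by \eqref{eq:rates}
lies in $\Creg$.

\emph{Choice of $\sigma$.} We have $I(X_j;Y_j|U_j,Q)+H(U_j|Q)=I_j+h_j$. Hence
\eqref{eq:r1}--\eqref{eq:sum}, with or without the minimum, imply that
$\Delta_j=I_j-R_j$ is positive for all $j\in[3]$ and that
$h_1-\Delta_1<h_j+\Delta_j$ for $j=2,3$. Take
$\sigma=\min_{j=2,3}(h_j+\Delta_j)>0$. Then $|h_1-\sigma|^+\le\Delta_1$ and
$|\sigma-h_j|^+\le\Delta_j$, so \eqref{eq:rates} dominates $\uR$.
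\end{IEEEproof}

\section{Proofs of Proposition \ref{prop:layers} and Theorem \ref{thm:general}}
\label{app:layers}
Lemma \ref{lem:syn} extends to several matrices as follows.

\begin{lemma}
\label{lem:multi}
Let $(V^n,Y^n)$ consist of $n$ iid copies of $(V,Y)$, where each component of
$V=(V_1,\dots,V_m)$ lies in a finite field. Let $A_1,\dots,A_m$ be independent
random check matrices over these fields, of rates $\sigma_1,\dots,\sigma_m$.
Then
\[
H\big(V^n\,\big|\,Y^n,(A_b,A_bV_b^n)_{b\in[m]}\big)
\le n\max_{B\subseteq[m]}\big[H(V_B|V_{B^c},Y)-\sigma_B\big]+O(\sqrt n).
\]
\end{lemma}
\begin{IEEEproof}
Fix $(V^n,Y^n)$. A tuple $v$ that differs from $V^n$ exactly in the components
$b\in B$ has the same syndromes with probability at most $2^{-n\sigma_B}$. The
sum of $p(v|Y^n)$ over these tuples is at most $p(V_{B^c}^n|Y^n)$. As in Lemma
\ref{lem:syn}, Bayes' rule and Jensen's inequality bound the entropy by
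\[
\E\log\sum_{B\subseteq[m]}\frac{2^{-n\sigma_B}}{p(V_B^n|V_{B^c}^n,Y^n)}
\le m+\E\max_B\Big[\log\frac1{p(V_B^n|V_{B^c}^n,Y^n)}-n\sigma_B\Big].
\]
Each of the $2^m$ logarithms has mean $nH(V_B|V_{B^c},Y)$ and variance $O(n)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:layers}]
We may replace each negative $\sigma_b$ by $0$. Indeed, the last entropy in
\eqref{eq:layers} is non-decreasing in $B$, so the new inequality for $B$
follows from the old one for $B\cup\{b\in\mathcal{L}_j:\sigma_b<0\}$.

Take $n$ iid copies of the test channel and independent random check matrices
$A_b$ of rates $\sigma_b$. Let $\tQ$ consist of $Q^n$, the matrices, and the
syndromes $A_bU_{jb}^n$ for $j\in[3]$ and $b\in\mathcal{P}_j$. Each syndrome
involves one user. As in Appendix \ref{app:main}, the users are therefore
independent given $\tQ$, and
\[
I(X_j^n;Y_j^n|\tQ)=H(\tX_j^n|\tQ)-H(\tX_j^n|Y_j^n,\tQ),\qquad
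H(\tX_j^n|\tQ)\ge nH(\tX_j|Q)-n\sigma_{\mathcal{P}_j}-O(1).
\]
By linearity, $\tQ$ determines $A_bU_{jb}^n$ for every $b\in\mathcal{L}_j$.
Lemma \ref{lem:multi} and the chain rule give
\begin{align*}
H(\tX_j^n|Y_j^n,\tQ)
&\le H(U_{j\mathcal{L}_j}^n|Y_j^n,\tQ)+nH(X_j|U_{j\mathcal{L}_j},Y_j,Q)\\
&\le n\max_{B\subseteq\mathcal{L}_j}
\big[H(X_j,U_{jB}|U_{jB^c},Y_j,Q)-\sigma_B\big]+O(\sqrt n).
\end{align*}
By \eqref{eq:layers}, $I(X_j^n;Y_j^n|\tQ)\ge nR_j-O(\sqrt n)$. Apply Lemma
\ref{lem:tin} and let $n\to\infty$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:general}]
Take $m=3$, $\mathcal{P}_j=\{i,k\}$ and $\mathcal{L}_j=[3]$, so that
$U_{jj}=Z_j$. Put $\sigma_j=\min\{\bar S_{ij},\bar S_{kj}\}$. Add the instance
of \eqref{eq:g1} with $D=\{ji,jk\}$ to \eqref{eq:g5}, and to \eqref{eq:g6}
with the minimizing $l$. For every $D$ this gives
\begin{align*}
R_j&<H(\tX_j|Q)-\bar S_{D^c}-H(U_D,X_j|U_{D^c},Z_j,Y_j,Q),\\
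R_j&<H(\tX_j|Q)-\bar S_{D^c}+\sigma_j-H(U_D,X_j,Z_j|U_{D^c},Y_j,Q).
\end{align*}
Since $\bar S_{jb}\ge\sigma_b$, these imply \eqref{eq:layers} for
$B=\{b:jb\in D\}$ and for $B=\{b:jb\in D\}\cup\{j\}$, respectively.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:uf}}
\label{app:uf}
Place $U_2,U_3$ in layer $1$. For $j=2,3$, place $V_j$ in layer $j$, after
embedding its alphabet in any finite field. Thus
$\mathcal{P}_j=\mathcal{L}_j=\{1,j\}$. For user $1$ take
$\mathcal{P}_1=\emptyset$ and $\mathcal{L}_1=[3]$, so that
$(U_{11},U_{12},U_{13})=(Z,V_2,V_3)$. Put
\[
\sigma_1=\log\theta-\max\{S_{22},S_{32}\},\qquad
\sigma_j=H(V_j|Q)-T_{j1}\quad(j=2,3).
\]
Conditional independence gives
$H(X_1,V_D|Q)=H(X_1|Q)+\sum_{d\in D}H(V_d|Q)$ and
$H(Z|X_1,V_D,Q)=H(Z|V_D,Q)$. Hence \eqref{eq:u5} and \eqref{eq:u6} yield
\eqref{eq:layers} for user $1$ with $B=D$ and $B=D\cup\{1\}$, respectively.

For $j=2,3$ we have $R_j<L_j+T_{j1}+\tilde S_j$. Bound this sum by each of
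\eqref{eq:u1}--\eqref{eq:u4} in turn, using $T_{j1}=H(V_j|Q)-\sigma_j$ and
$\tilde S_j\le H(U_j|V_j,Q)-\sigma_1$ for the terms missing on the left. We
obtain
\begin{align*}
R_j&<I(X_j;Y_j|U_j,V_j,Q)+H(U_j,V_j|Q)-\sigma_1-\sigma_j,\\
R_j&<I(U_j,X_j;Y_j|V_j,Q)+H(V_j|Q)-\sigma_j,\\
R_j&<I(V_j,X_j;Y_j|U_j,Q)+H(U_j|Q)-\sigma_1,\\
R_j&<I(U_j,V_j,X_j;Y_j|Q).
\end{align*}
These give \eqref{eq:layers} for $B=\emptyset,\{1\},\{j\},\{1,j\}$,
respectively, and Proposition \ref{prop:layers} applies.\hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:group}}
\label{app:groups}
We replace the syndrome by the coset of a random subgroup, drawn from the
ensemble of Sahebi and Pradhan \cite{SP}. For $S\ge0$ let
\[
J=\bigoplus_{(p,r)}\ZZ_{p^r}^{k_{p,r}},\qquad
k_{p,r}=\bigg\lfloor\frac{nS\,w_{p,r}}
{\sum_{(p',r')}r'w_{p',r'}\log p'}\bigg\rfloor ,
\]
so that $\log|J|\ge nS-O(1)$. Let $\phi:J\to G^n$ be a uniformly random
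homomorphism, independent of everything else. Put $\Lambda=\phi(J)$ and
$\gamma=\E\log|\ker\phi|\ge0$. We need no estimate of $\gamma$, because it
will cancel.

\begin{lemma}
\label{lem:group}
If $(V^n,Y^n)$ consists of $n$ iid copies of $(V,Y)$, where $V\in G$, then
\[
H(V^n|Y^n,\phi,V^n\oplus\Lambda)+\gamma\le n\,|S-c(V|Y)|^++O(\sqrt n).
\]
\end{lemma}
\begin{IEEEproof}
Fix $a\in J$. Let $t_{p,s}$ be the largest $t\le s$ such that all
$\ZZ_{p^s}$-coordinates of $a$ lie in $p^t\ZZ_{p^s}$, and define $\vartheta$
by \eqref{eq:theta}. The images under $\phi$ of the standard generators of $J$
have mutually independent coordinates. For a generator of order $p^s$, a
$\ZZ_{p^r}$-coordinate is uniform on $p^{|r-s|^+}\ZZ_{p^r}$, and the
coordinates belonging to other primes vanish. A sum of independent variables
that are uniform on subgroups is uniform on the sum of the subgroups. Hence
$\phi(a)$ is uniform on $H_\vartheta^n$. Since $\vartheta_{p,r}\le t_{p,r}$,
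the number of $a$ leading to a given $\vartheta$ is at most
\[
\prod_{(p,r)}p^{(r-\vartheta_{p,r})k_{p,r}}\le2^{nS(1-\omega_\vartheta)}.
\]

As $a$ runs over $J$, the word $V^n\oplus\phi(a)$ visits each point of
$V^n\oplus\Lambda$ exactly $|\ker\phi|$ times. By Bayes' rule, the left side
of the lemma therefore equals the first expression below, where $P$ denotes
the iid pmf. Jensen's inequality over $\phi$, followed by the variance bound
used in Lemma \ref{lem:multi}, gives
\begin{align*}
\E\log\sum_{a\in J}\frac{P(V^n\oplus\phi(a)|Y^n)}{P(V^n|Y^n)}
&\le\E\log\sum_{\vartheta\in\Theta}
\frac{2^{nS(1-\omega_\vartheta)}}
{|H_\vartheta|^n\,P(V^n|[V]_\vartheta^n,Y^n)}\\
&\le n\max_{\vartheta\in\Theta}
\big[S(1-\omega_\vartheta)-\log|H_\vartheta|+H(V|[V]_\vartheta,Y)\big]
+O(\sqrt n).
\end{align*}
Each bracket is at most $(1-\omega_\vartheta)(S-c(V|Y))$, which is at most
$|S-c(V|Y)|^+$.
\end{IEEEproof}

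\begin{IEEEproof}[Proof of Theorem \ref{thm:group}]
Take $n$ iid copies of the test channel and set
$\tQ=(Q^n,\phi,U_2^n\oplus\Lambda,U_3^n\oplus\Lambda)$. As in Appendix
\ref{app:main}, the users are independent given $\tQ$, and $\tQ$ determines
$Z^n\oplus\Lambda$. The subgroup $\Lambda$ has $|G|^n|\ker\phi|/|J|$ cosets,
so
\[
H(U_j^n,X_j^n|\tQ)\ge n\big(H(U_j,X_j|Q)-\log|G|+S\big)-\gamma-O(1).
\]
Insert this and Lemma \ref{lem:group} into \eqref{eq:chain1} and
\eqref{eq:chainj}. In the first we discard $\gamma\ge0$ and use
$I(X_1;Z|Q)=0$. In the second $\gamma$ cancels. By Lemma \ref{lem:tin}, a
non-negative triple lies in $\Creg$ whenever
\begin{align*}
R_1&\le I(X_1;Y_1|Z,Q)-|S-c(Z|Y_1,Q)|^+,\\
R_j&\le I(X_j;Y_j|U_j,Q)+H(U_j|Q)-\log|G|+\min\{S,\;c(U_j|Y_j,Q)\},
\qquad j=2,3.
\end{align*}
Take $S=c(Z|Y_1,Q)+I(X_1;Y_1|Z,Q)-R_1$. By \eqref{eq:a1}, $S$ is positive and
the first condition holds with equality. The second follows from
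\eqref{eq:a2} and \eqref{eq:a3}.
\end{IEEEproof}

\end{document}
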